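\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\x}{\mathscr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Regular foliations of codimension two]{On regular foliations of codimension two on varieties with semi-ample anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Touzet predicts that every regular foliation on a rationally connected manifold $X$ is given by a smooth morphism with rationally connected fibres. Druel proved this when $-K_X$ is nef and big. We prove it, in every dimension, for foliations of codimension at most two when $-K_X$ is only semi-ample. The main point is that a non-algebraic leaf forces $\chi(\x{O}_X)=0$.

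Combining this with the case of rank one, we obtain the conjecture for all regular foliations when $-K_X$ is semi-ample and $\dim X\le 4$.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Touzet's conjecture.}
Varieties are defined over $\C$ unless we say otherwise. A \emph{regular foliation} on a smooth projective variety $X$ is a subbundle $\x{F}\subset T_X$ closed under the Lie bracket. Its \emph{codimension} is the rank of the normal bundle $N=T_X/\x{F}$. We write $K_{\x{F}}=-\det \x{F}$ and
$$
L=\det N=K_{\x{F}}-K_X.
$$
The relative tangent bundle of a smooth morphism $X\to Z$ is a regular foliation, and in that case $L$ is the pullback of $-K_Z$. On a rationally connected variety these are expected to be the only examples.

\begin{conj}[Touzet, cf. \cite{dr17}, \cite{fi21}]\label{c-touzet}
Let $\x{F}$ be a regular foliation on a smooth projective rationally connected variety $X$. Then $\x{F}=T_{X/Z}$ for a smooth morphism $X\to Z$ with rationally connected fibres onto a smooth projective variety.
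\end{conj}

For surfaces this follows from Brunella's classification \cite{br97}. Druel \cite{dr17} proved it when $-K_X$ is nef and big. Without bigness, Figueredo \cite{fi21} proved it for foliations of codimension one on threefolds with $-K_X$ nef.\\

\textbf{Results of this paper.}
We treat varieties whose anticanonical divisor is semi-ample. Our main result is the following criterion for the leaves to be compact.

\begin{thm}\label{t-main}
Let $X$ be a smooth projective variety and $\x{F}$ a regular foliation of codimension two on $X$. Assume that

$\bullet$ $-K_X$ is semi-ample,

$\bullet$ $L$ is semi-ample and not numerically trivial, and

$\bullet$ $\chi(\x{O}_X)\neq 0$.

\noindent Then every leaf of $\x{F}$ is compact and has finite holonomy.
\end{thm}

The model for the proof is the classical observation that $\chi(\x{O})$ vanishes on a variety having a non-trivial \'etale cover with the same cohomology. If the conclusion fails, then the general fibre of the contraction defined by $L$ has infinite fundamental group. We use this to construct ramified covers of $X$ which do not change $H^i(\x{O}_X)$. The foliation confines their branch locus to invariant divisors lying in fibres, and these contribute nothing to the Riemann-Roch formula.

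The assumption on $L$ turns out to be automatic on a rationally connected variety. This leads to the next result.

\begin{thm}\label{t-touzet}
Conjecture \ref{c-touzet} holds if $-K_X$ is semi-ample and $\x{F}$ has codimension at most two or rank one. In particular, it holds for every regular foliation if $-K_X$ is semi-ample and $\dim X\le 4$.
\end{thm}

We do not prove the conjecture in higher codimension, even for $-K_X$ semi-ample. Codimension two is what allows us to describe the invariant divisors, since they carry foliations of codimension one.\\

\textbf{Relevant results.}
The plan of showing that $L$ is nef by reduction modulo $p$, then that it is semi-ample, and then studying the fibres of the associated contraction is due to Druel \cite{dr17}. In his setting the fibres are weak Fano, hence simply connected, so the situation of Section 3 does not arise. Deformations of curves along a foliation go back to Miyaoka \cite{mi87}. Apart from classical theorems, we rely on:\\

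$\bullet$ the classification of regular foliations of codimension one with $K_{\x{F}}\equiv 0$ (Touzet \cite{to08}),

$\bullet$ the structure of regular foliations with $-K_{\x{F}}$ nef, and the generic nefness of $T_X$ when $-K_X$ is nef (Ou \cite{ou25}, \cite{ou23}),

$\bullet$ the generalised abundance conjecture of Lazi\'c and Peternell, proved in the recent preprint \cite{oai26}.\\

The last result is used once, to pass from nefness to semi-ampleness of $L$ in the proof of Theorem \ref{t-touzet}. Theorem \ref{t-main} does not depend on it.

\section{Preliminaries}

In the first three paragraphs $\x{F}$ is a regular foliation of codimension $q$ on a smooth projective variety $X$.

\textbf{Invariant subvarieties.}
A closed subvariety is \emph{invariant} if it is a union of leaves. Locally it is then the product of a plaque and an analytic subset of a transversal, so its singular locus is invariant too. A prime divisor is either invariant or transverse to $\x{F}$ at its general point. If $\mu\colon X'\to X$ is the blowup of a compact leaf, then $\mu$ is locally the blowup of a point of the transversal. Hence $\x{F}$ lifts to a regular foliation $\x{F}'\simeq\mu^*\x{F}$, and each compact leaf of $\x{F}'$ is a finite \'etale cover of a leaf of $\x{F}$.

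\textbf{Bott vanishing.}
We call a vector bundle \emph{basic} if it has a holomorphic partial connection along $\x{F}$. The Bott connection $\nabla_v\alpha=\iota_v d\alpha$ makes $N^*$, $N$ and $L$ basic. If $D$ is an invariant divisor, then $\x{O}_X(D)$ is basic because $D$ has local equations constant along the leaves. A basic line bundle is numerically trivial on every compact leaf. The Atiyah class of a basic bundle has coefficients in $N^*\subset\Omega_X$. Therefore every homogeneous polynomial of degree $>q$ in the Chern classes of basic bundles is zero in $H^*(X,\C)$, where $c_i$ has degree $i$ \cite{bo70}.

\textbf{Compact leaves.}
Let $\Lambda$ be a compact leaf with finite holonomy group $G$. By Reeb stability, a saturated neighbourhood of $\Lambda$ has an \'etale $G$-cover on which the foliation is given by a smooth proper morphism to a ball. The central fibre is a $G$-cover of $\Lambda$, and the general fibre maps isomorphically onto a leaf. By Pereira's theorem \cite{pe01}, if one such leaf exists, then all leaves are compact with finite holonomy. They are then the reduced fibres of a morphism onto a normal projective variety (cf. \cite{dr21}).

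\textbf{Semi-ample anticanonical divisors.}
Let $Y$ be smooth projective with $-K_Y$ semi-ample. By Yau's theorem, every K\"ahler class contains a metric with non-negative Ricci curvature. For this metric the following hold (\cite{cg71}, \cite{cdp15}).

$\bullet$ Holomorphic forms on finite \'etale covers of $Y$ are parallel.

$\bullet$ The universal cover splits holomorphically and isometrically as $\C^a\times Y_0$ with $Y_0$ compact. Moreover, $Y_0=K\times R$ where $K$ has trivial canonical bundle and $R$ is rationally connected.

$\bullet$ The group $\pi_1(Y)$ is virtually abelian and acts on $\C^a$ through a crystallographic group. In particular, any abelian subgroup of finite index acts on $\C^a$ by translations.

\textbf{Foliations with nef anticanonical divisor.}
Let $\x{G}$ be a regular foliation on a smooth projective variety $W$ with $-K_{\x{G}}$ nef. By \cite[Theorem 1.1]{ou25}, there is a locally trivial fibration $W\to Y$ with rationally connected fibres such that $\x{G}$ is the inverse image of a foliation $\x{G}_Y$ on $Y$ with $K_{\x{G}_Y}\equiv 0$. Here $Y$ is smooth and $\x{G}_Y$ is regular, because $W$ is smooth and $\x{G}$ is regular. If the codimension is one, then by \cite{to08}, in the form stated in the introduction of \cite{dr21}, one of the following holds. In each case $Z$ is smooth projective with $K_Z\equiv 0$.

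(A) $Y$ is a $\PP^1$-bundle over $Z$ and $\x{G}_Y$ is a flat connection on it.

(B) $Y$ has a finite \'etale cover $A\times Z$, with $A$ abelian and $Z$ simply connected, on which $\x{G}_Y$ becomes the inverse image of a linear foliation of codimension one on $A$.

(C) $Y$ has a finite \'etale cover $C\times Z$, with $C$ a curve, on which $\x{G}_Y$ is given by the projection to $C$.

\textbf{Positivity.}
If $X$ is smooth projective with $-K_X$ nef, then every quotient bundle of $T_X$ has non-negative degree on all movable curve classes \cite{ou23}. So its determinant is pseudo-effective by \cite{bdpp}.

If $(X,\Delta)$ is a projective klt pair with rational boundary, $K_X+\Delta$ is pseudo-effective, $M$ is a nef $\Q$-Cartier divisor, and $K_X+\Delta+M$ is nef, then $K_X+\Delta+M$ is numerically equivalent to a semi-ample $\Q$-divisor \cite{oai26}.

\section{Proof of Theorem \ref{t-main}}

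We begin with the vanishing that will be applied to the branch divisors.

\begin{lem}\label{l-divisor}
Let $\x{G}$ be a regular foliation of codimension one on a smooth projective variety $W$. Assume that $-K_{\x{G}}$ is nef and that no compact leaf has finite fundamental group. Then $\chi(W,B)=0$ for every basic line bundle $B$.
\end{lem}
\begin{proof}
Let $f\colon W\to Y$ and $\x{G}_Y$ be as in Section 2, let $N_Y$ be the normal bundle of $\x{G}_Y$, and put $m=\dim Y-1$. The fibres of $f$ are simply connected, so no compact leaf of $\x{G}_Y$ has finite fundamental group. The same is then true on finite \'etale covers of $Y$.

The restriction of $B$ to a fibre of $f$ has a holomorphic connection, so it is trivial. Thus $B=f^*B_Y$ and $\chi(W,B)=\chi(Y,B_Y)$. By Bott vanishing on $W$ and the injectivity of $f^*$, the classes $B_Y^2$, $B_Y\cdot N_Y$ and $N_Y^2$ are zero. So Riemann-Roch gives
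$$
\chi(Y,B_Y)=\int_Y\Big(1+B_Y+\frac{1}{2}N_Y\Big)\td(\x{G}_Y).
$$
It is enough to show that $\td_j(\x{G}_Y)=0$ for $j\ge m$, and we may check this on a finite \'etale cover.

In cases (A) and (C), $\x{G}_Y$ is the pullback of $T_Z$ and $\dim Z=m$. The leaves are covers of $Z$, so $\pi_1(Z)$ is infinite. The Beauville-Bogomolov decomposition then gives $\chi(\x{O}_Z)=0$, that is, $\td_m(T_Z)=0$. In case (B), we have $\dim A\ge 2$, since otherwise $Z$ would be a leaf. Then $\x{G}_Y$ is the sum of a trivial bundle and the pullback of $T_Z$, where $\dim Z<m$.
\end{proof}

Theorem \ref{t-main} is a consequence of the next proposition.

\begin{prop}\label{p-chi}
Let $X$ be a smooth projective variety with $-K_X$ semi-ample, and $\x{F}$ a regular foliation of codimension two such that $L$ is semi-ample and not numerically trivial. If no compact leaf has finite holonomy, then $\chi(\x{O}_X)=0$.
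\end{prop}
\begin{proof}
Let $g\colon X\to T$ be the contraction defined by $L$. Since $L^3=0$ by Bott vanishing, $\dim T$ is $1$ or $2$. Note that $g$ maps every compact leaf to a point. Put $d=\dim X-\dim T$ and fix a very ample divisor $H$ on $X$.

Let $u$ be the generic rank of $N^*\to \Omega_{X/T}$. If $u=0$, then $\dim T=2$ and a general fibre of $g$ is a leaf with trivial holonomy. So $u$ is $1$ or $2$. Choose a smooth dense open set $T^\circ\subset T$, whose complement supports a Cartier divisor, such that $g$ is smooth over $T^\circ$ and the rank $u$ is attained on every fibre over $T^\circ$. Put $X^\circ=g^{-1}T^\circ$. We call the components of $X\setminus X^\circ$ the \emph{boundary divisors}.\\

\emph{Step 1.} We describe $N^*$ along a fibre $Y$ of $X^\circ\to T^\circ$. The divisor $-K_Y=-K_X|_Y$ is semi-ample, so we can give $Y$ a metric in the class $H|_Y$ as in Section 2. Consider the sequence
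$$
0\to \x{K}\to N^*|_Y\to \x{U}\to 0
$$
where $\x{U}$ is the image in $\Omega_Y$. The sheaf $\x{K}$ is reflexive and is contained in the conormal bundle of $Y$, which is trivial. A general linear projection gives an injection $\x{K}\to \x{O}_Y^{2-u}$, whose determinant vanishes along a divisor $E\ge 0$.

On a finite \'etale cover trivialising the torsion bundle $L|_Y$, we have $\det \x{U}\simeq \x{O}(E)$. This gives a non-zero holomorphic $u$-form vanishing along $E$. The form is parallel, so it has no zeros. Hence $E=0$, $\x{K}$ is a constant subbundle of the conormal bundle, and $\x{U}$ is a parallel subbundle of $\Omega_Y$ with flat determinant.

We claim that $\x{U}$ is flat. This is clear if $u=1$. If $u=2$, then $\x{U}=N^*|_Y$ is locally the cotangent bundle of a Ricci-flat de Rham factor of $Y$, so it is Hermite-Einstein. Bott vanishing gives $c_2(N)\cdot L^{\dim T}=0$, hence $c_2(\x{U})\cdot H^{d-2}=0$. The claim follows from the equality case of the Kobayashi-L\"ubke inequality.

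On the universal cover $\C^a\times Y_0$, the bundle $\x{U}$ is therefore spanned by constant $1$-forms on $\C^a$. So $\x{U}$ is trivial on the cover of $Y$ corresponding to any abelian subgroup of finite index of $\pi_1(Y)$.

Letting $Y$ vary, we see that $N^*\to\Omega_{X/T}$ has constant rank on $X^\circ$. We keep the name $\x{U}$ for its image. Its kernel is pulled back from a subbundle of $\Omega_{T^\circ}$. Thus $dg$ maps $\x{F}$ onto $g^*\x{H}$ for a subbundle $\x{H}\subset T_{T^\circ}$, which is a foliation because $\x{F}$ is one.\\

\emph{Step 2.} We construct a period map. For $x\in X^\circ$, let $\Gamma_x$ be the fundamental group, based at $x$, of the fibre through $x$. These groups form a local system on $X^\circ$. Fix a base point, write $\Gamma$ for the corresponding group, and put $\Pi=\pi_1(X^\circ)$. Choose a characteristic free abelian subgroup $\Gamma_0\subset\Gamma$ of finite index. Then $V=\Gamma_0\otimes\Q$ is a $\Pi$-module on which $\Gamma$ acts through a finite group. Let $\VV$ be the associated local system on $X^\circ$.

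Over a small ball $B\subset T^\circ$, let $\tilde{X}_B\to g^{-1}B$ be the cover defined by $\Gamma_0$. By Step 1 and Grauert's theorem, $\x{U}$ has a holomorphic frame $\alpha=(\alpha_1,\dots,\alpha_u)$ on $\tilde{X}_B$. So the image in $\x{U}$ of a covector in $N^*_x$ extends uniquely to a section of $\x{U}$ along the corresponding fibre of $\tilde{X}_B$. Taking the periods of this $1$-form gives a holomorphic map
$$
p\colon N^*|_{X^\circ}\to \VV^*\otimes\x{O}_{X^\circ}.
$$
It is non-zero, because a non-zero holomorphic $1$-form on a projective manifold has a non-zero period.

We claim that $p$ sends sections that are flat for the Bott connection to sections that are locally constant along the leaves. Let $S\subset B$ be a plaque of $\x{H}$ and $\tilde{X}_S\subset \tilde{X}_B$ its inverse image. Then $\tilde{X}_S$ is invariant, and $\x{U}$ is the conormal bundle of the foliation induced on it. So the $\alpha_i$ are holomorphic $1$-forms on $\tilde{X}_S$ vanishing on $\x{F}$. Write $\nabla\alpha=\theta\alpha$, where $\theta$ is a matrix of sections of $\x{F}^*$.

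The $\alpha_i$ are closed on the fibres over $S$, and $\x{U}$ injects into the cotangent bundle of these fibres. Hence $\theta$ vanishes on vertical vectors. As the fibres are compact, $\theta$ is then pulled back from $S$, where it defines a flat connection. After a change of frame over $S$ we may assume that $\theta=0$, that is, $\iota_vd\alpha_i=0$ for all $v\in\x{F}$. Since $\x{F}$ and the vertical vectors span the tangent bundle of $\tilde{X}_S$, we get $d\alpha_i=0$. Thus $\alpha$ is a flat frame whose periods are constant on $S$, and this proves the claim.\\

\emph{Step 3.} We compute the monodromy around the non-invariant boundary divisors. On the universal cover of $X^\circ$, the map $p$ takes values in $V^*\otimes\C$. Let $P$ be the span of these values. It is non-zero and $\Pi$-stable. By analytic continuation, it is already spanned by the values over any non-empty open subset of the universal cover.

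Let $E$ be a boundary divisor which is not invariant. Near a general point of $E$ there are coordinates $(y_1,y_2,z_1,z_2,\dots)$ in which the plaques are the level sets of $(y_1,y_2)$ and $E=\{z_1=0\}$. Through each point off $E$ there is then a meridian of $E$ lying in a plaque. By Step 2, this meridian fixes the values of $p(dy_1)$ and $p(dy_2)$ at that point. Hence the meridians of $E$ act trivially on $P$.\\

\emph{Step 4.} Let $E$ be an invariant boundary divisor whose image $\Sigma=g(E)$ is a curve, so that $\dim T=2$. We show that the meridians of $E$ act trivially on $V$.

Take a general very ample curve $C\subset T$ whose pullback is a multiple of $L$. Cutting $g^{-1}C$ by $d-1$ general members of $|H|$ gives a smooth surface fibred over $C$. The restriction of $E$ to this surface is supported in fibres. It has square zero, because $E^2\cdot L=0$ by Bott vanishing. By Zariski's lemma it is a combination of whole fibres. So $E$ is the only component of $g^{-1}\Sigma$ dominating $\Sigma$.

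The singular locus of $E$ is a finite union of compact leaves, so it has finite image in $T$. Therefore, over a small ball around a general point of $\Sigma$, we have $g^*\Sigma=mE$ for some $m$, and $E\to \Sigma$ is smooth. Extract an $m$-th root of an equation of $\Sigma$ and normalise. The result is \'etale over $X$, and smooth and proper over the new base. A small meridian of $E$ lifts to a loop which is contractible in this smooth family. So it acts trivially on the fundamental group of the fibre.\\

\emph{Step 5.} Let $D$ be the union of the boundary divisors which are invariant and are mapped to points by $g$. Let $\mathcal{M}\subset\Pi$ be the set of all meridians of the remaining boundary divisors, and put
$$
V'=V\Big/\sum_{\gamma\in\mathcal{M}}(\gamma-1)V.
$$
This is a $\Pi$-module. It is non-zero, since by Steps 3 and 4 every element of $P$ factors through $V'\otimes\C$. We now construct a cocycle $c\colon\Pi\to V'$ such that

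$\bullet$ $c$ induces on $\Gamma_0$ a positive multiple of the natural map $\Gamma_0\to V'$, and

$\bullet$ $c(\gamma)=0$ for every $\gamma\in\mathcal{M}$.

Let $M\to X^\circ$ be the Galois cover defined by the action of $\Pi$ on $\Gamma_0/3\Gamma_0$, and let $M\to S\to T^\circ$ be the Stein factorisation. An integral matrix of finite order which is congruent to $1$ modulo $3$ is trivial. So the fundamental group of a fibre $M_s$ acts trivially on $V$, and $H_1(M_s,\Q)=V$. Let $\x{A}\to S$ be the Albanese scheme of $M\to S$, and put $e=H^d\cdot M_s$. Sending $x\in M_s$ to the class of the zero-cycle $e\,x-(H|_{M_s})^d$ defines a morphism $M\to\x{A}$, which is equivariant under the Galois group. Hence $\x{A}\times_SM$ descends to an abelian scheme over $X^\circ$ with a section $\sigma$, and the first rational homology of this scheme is $\VV$.

The exponential sequence assigns to $\sigma$ a class in $H^1(\Pi,V)$. Let $\tilde{c}$ be a cocycle representing it. On $M_s$ the section is a translate of $e$ times the Albanese map, so $\tilde{c}$ is $e$ times the inclusion on $\Gamma_0$. Now restrict to an algebraic curve meeting a boundary divisor transversally at a general point. A multiple of $\sigma$ extends there to a section of the identity component of the N\'eron model, and so it has a logarithm near that point. This means that $\tilde{c}(\gamma)\in(\gamma-1)V$ for the corresponding meridian $\gamma$. We take $c$ to be the image of $\tilde{c}$ in $V'$.\\

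\emph{Step 6.} We construct the covers. The group $\Pi$ is finitely generated and preserves a lattice in $V'$. So $c$ takes values in some $\Pi$-stable lattice $I\subset V'$. For a prime $\ell$, let $\Pi$ act on $I/\ell I$ by
$$
\gamma\cdot v=\gamma v+c(\gamma).
$$
This defines an \'etale cover $\pi\colon X_\ell^\circ\to X^\circ$ of degree $\ell^k$, where $k=\dim V'>0$. The group $\Gamma_0$ acts by translations, and for large $\ell$ it acts transitively, so $X^\circ_\ell$ is connected. The elements of $\mathcal{M}$ act trivially, so $\pi$ extends to an \'etale cover of $X\setminus D$.

We claim that for large $\ell$ the map
$$
\pi^*\colon H^*(X^\circ,\C)\to H^*(X_\ell^\circ,\C)
$$
is an isomorphism. By the Leray spectral sequence over $T^\circ$, it is enough to show that the local system $\pi_*\C/\C$ has no cohomology on a fibre $Y$. For this we may pull it back to the finite cover $\tilde{Y}\to Y$ defined by $\Gamma_0$. There it is a sum of local systems $\C_\rho$, where $\rho$ is a character of $\Gamma_0$ of order exactly $\ell$. The universal cover $\C^a\times Y_0$ gives a spectral sequence
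$$
H^i(\Gamma_0,H^j(Y_0,\C)\otimes\rho)\Longrightarrow H^{i+j}(\tilde{Y},\C_\rho).
$$
Its terms vanish unless $\rho^{-1}$ is one of the finitely many eigencharacters of $\Gamma_0$ on $H^*(Y_0,\C)$. For large $\ell$ none of these has order $\ell$, and the claim follows. Fix such an $\ell$.

If $U$ is smooth with a smooth projective compactification $\overline{U}$, then $\mathrm{Gr}^0_FH^i(U,\C)=H^i(\overline{U},\x{O}_{\overline{U}})$ by \cite{de71}. So any smooth projective compactification $X_\ell$ of $X^\circ_\ell$ satisfies
$$
\chi(\x{O}_{X_\ell})=\chi(\x{O}_X).
$$

\emph{Step 7.} We compute $\chi(\x{O}_{X_\ell})$ in a second way. Locally $D$ is the product of a plane curve and a plaque. So there is a sequence of blowups of compact leaves $\mu\colon X'\to X$, with centres over $D$, such that $D'=\mu^{-1}D$ has simple normal crossings. After blowing up the double locus once more, we may assume that any two components $D_i,D_j$ of $D'$ have connected or empty intersection.

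Each $D_i$ is invariant under the lifted foliation $\x{F}'$, which induces on it a regular foliation of codimension one. As $g\mu(D_i)$ is a point,
$$
-K_{\x{F}'}|_{D_i}=\mu^*(-K_X-L)|_{D_i}\equiv -\mu^*K_X|_{D_i}
$$
is nef. No compact leaf of $\x{F}$ has finite fundamental group, so the same holds for $\x{F}'$. Lemma \ref{l-divisor} now gives
$$
0=\chi\Big(D_i,\x{O}\big(\textstyle\sum a_jD_j\big)\Big)=\displaystyle\int_{X'}(1-e^{-D_i})\,e^{\sum a_jD_j}\td(X')
$$
for all $i$ and all integers $a_j$. The classes $(1-e^{-D_i})e^{\sum a_jD_j}$ span the space of polynomials without constant term in the $D_j$. Therefore
$$
\int_{X'}Q\cdot\td(X')=0
$$
for every such polynomial $Q$.

Let $\nu\colon X''\to X'$ be the normalisation in the function field of $X_\ell$. It is \'etale off $D'$. So $X''$ has quotient singularities, and $\x{E}=\nu_*\x{O}_{X''}$ is a vector bundle of rank $\ell^k$ with an integrable connection having logarithmic poles along $D'$. The Chern character of such a bundle is a polynomial in the $D_j$, whose coefficients are given by traces of products of the residues \cite[Appendix B]{ev86}. Thus $\ch(\x{E})=\ell^k+Q$ with $Q$ as above. Since quotient singularities are rational,
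$$
\chi(\x{O}_{X_\ell})=\chi(X',\x{E})=\ell^k\chi(\x{O}_{X'})=\ell^k\chi(\x{O}_X).
$$
Comparing with Step 6, we conclude that $\chi(\x{O}_X)=0$.
\end{proof}

\begin{proof}(of Theorem \ref{t-main})
By Proposition \ref{p-chi}, some leaf is compact with finite holonomy. Now apply Pereira's theorem.
\end{proof}

\section{Touzet's conjecture}

Semi-ampleness of $-K_X$ alone does not force the leaves to be algebraic. The following two examples have codimension two, and the second is simply connected.

\begin{exa}
Let $E$ be an elliptic curve with invariant vector field $\partial_z$, and let $v$ be a vector field on $\PP^2$ whose general orbit is Zariski dense. Then $\partial_z+v$ generates a regular foliation on $X=E\times\PP^2$ whose general leaf is not algebraic. Here $L=-K_X$ is semi-ample and $T=\PP^2$.
\end{exa}

\begin{exa}
Let $S_1,S_2\to\PP^1$ be rational elliptic surfaces with section, with only nodal singular fibres and with disjoint discriminants. The fibre product $g\colon X=S_1\times_{\PP^1}S_2\to\PP^1$ is Schoen's simply connected threefold with $K_X\sim 0$ \cite{sc88}. The vertical vector fields on $S_i$ give a map $\xi_i\colon g^*\x{O}(-1)\to T_X$, which vanishes exactly over the nodes of the fibres of $S_i$. So $\xi_1+\xi_2$ has no zeros and generates a regular foliation. A very general fibre of $g$ is a product of non-isogenous elliptic curves, and the leaves are Zariski dense in it. Here $L=g^*\x{O}(1)$ and $T=\PP^1$.
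\end{exa}

To deduce Theorem \ref{t-touzet} from Theorem \ref{t-main} we need two more facts. For weak Fano varieties the first one is due to Druel \cite{dr17}.

\begin{prop}\label{p-nef}
Let $X$ be a smooth projective variety with $-K_X$ semi-ample and $\x{F}$ a regular foliation of any codimension $q$. Then $L$ is nef.
\end{prop}
\begin{proof}
Put $n=\dim X$ and choose an ample divisor $H$ such that $N(H)$ is globally generated. Suppose that $L$ is not nef.

\emph{Step 1.} By Section 2, $L$ is pseudo-effective. So for a small rational $\epsilon>0$ we have $L+\epsilon H\sim_\Q E\ge 0$ with $E$ not nef. Choose a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q 0$, and apply the cone and contraction theorems \cite{km98} to $(X,\Delta+\delta E)$ for small $\delta>0$. We get an extremal contraction $\phi$ which contracts a rational curve of negative $L$-degree. The divisor $K_{\x{F}}=L+K_X$ is also negative on this curve. So there are rational numbers $a,b>0$ such that $L+aH$ and $K_{\x{F}}+bH$ are $\Q$-linearly pullbacks under $\phi$.

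Reduce all these data to an algebraically closed field of characteristic $p\gg 0$. Call a morphism $h\colon\PP^1\to X$ \emph{tangent} if $h^*N^*\to\Omega_{\PP^1}$ is zero. Any morphism factoring through Frobenius is tangent. So we can choose a non-constant tangent morphism $h$, contracted by $\phi$, for which $e=\deg h^*H$ is minimal. The Bott connection induces a connection $\nabla$ on $h^*N$. Hence $\deg h^*L=-ae$ is divisible by $p$, and $e\ge p/a$.\\

\emph{Step 2.} Tangent morphisms form a closed subscheme $\mathcal{T}\subset\mathrm{Hom}(\PP^1,X)$. The linearisation of its equation at $h$ is the complex
$$
\x{C}=[\,h^*T_X\to h^*N\otimes\Omega_{\PP^1}\,],\qquad v\mapsto\nabla(v \bmod \x{F}),
$$
placed in degrees $0$ and $1$. Over a small extension of Artin rings, a tangent morphism lifts locally as a morphism. The differences of the local lifts, together with their failures to be tangent, form a \v{C}ech $1$-cocycle of $\x{C}$. This cocycle is a coboundary exactly when a tangent lift exists. So (cf. \cite[I.2]{ko96})
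$$
\dim_h\mathcal{T}\ge \dim\HH^0(\x{C})-\dim\HH^1(\x{C})=\chi(\x{C})-\dim\HH^2(\x{C}).
$$
By Riemann-Roch, $\chi(\x{C})=be+n+q$. By Serre duality, $\HH^2(\x{C})$ is dual to the space of horizontal sections of $h^*N^*$. The sheaf of horizontal sections is a bundle of rank at most $q$ on the Frobenius twist of $\PP^1$. Its Frobenius pullback embeds in $h^*N^*$, which in turn embeds in a sum of copies of $\x{O}(e)$. Its summands therefore have degree at most $e/p$, and $\dim\HH^2(\x{C})\le q(e/p+1)$. For $p\gg0$ we get
$$
\dim_h\mathcal{T}\ge (b-q/p)e+n>3n.
$$

\emph{Step 3.} Pick three points of $\PP^1$ with distinct images under $h$. By Step 2, $h$ moves in a one-parameter family of tangent morphisms with these three values fixed. After a base change, this extends to a family of three-pointed stable maps over a complete curve \cite{ao01}.

If all its members had irreducible domain, then the total space would be a trivial $\PP^1$-bundle, and the family would be constant by the rigidity lemma. So some member has reducible domain. As the three marked points have distinct images, stability forces at least two of its components to be non-constant. Each of these is tangent, is contracted by $\phi$, and has degree less than $e$. This contradicts the choice of $h$.
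\end{proof}

\begin{prop}\label{p-compact}
Let $X$ be a smooth projective rationally connected variety with $-K_X$ semi-ample, and $\x{F}$ a regular foliation having a compact leaf with finite holonomy. Then Conjecture \ref{c-touzet} holds for $\x{F}$.
\end{prop}
\begin{proof}
Let $f\colon X\to Z$ be the morphism whose reduced fibres are the leaves. Let $Z^\circ\subset Z$ be a smooth dense open set over which $f$ is smooth, and let $F$ be a general fibre. The local system $f^*R^if_*\C$ on $f^{-1}Z^\circ$ becomes constant on the local \'etale covers given by Reeb stability. So it extends to $X$, and it is trivial because $X$ is simply connected. Hence $R^if_*\C$ is trivial on $Z^\circ$.

By the global invariant cycle theorem \cite{de71}, $H^i(X,\C)\to H^i(F,\C)$ is surjective. Thus $H^i(\x{O}_F)=0$ for $i>0$, and $\chi(\x{O}_F)=1$. If $\Lambda$ is a leaf with holonomy group $G$, then $\chi(\x{O}_F)=|G|\,\chi(\x{O}_\Lambda)$, so $G$ is trivial. Therefore $Z$ and $f$ are smooth.

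It remains to show that $F$ is rationally connected. Holomorphic forms on finite \'etale covers of $F$ are parallel, so $\chi(\x{O})$ is bounded on these covers. Since $\chi(\x{O}_F)=1$, the virtually abelian group $\Gamma=\pi_1(F)$ is finite. Write the universal cover of the fibre over $z$ as $K_z\times R_z$, as in Section 2, and put $k=\dim K_z$.

The first projection $X\times_ZX\to X$ has a section, so $\pi_1(X\times_ZX)=\Gamma$. The universal cover of $X\times_ZX$ is then a smooth projective family over $X$ with fibres $K_z\times R_z$. As $X$ is compact and simply connected, the Hodge structure on the cohomology of these fibres is constant.

Locally over $Z$, the kernel of the relative holomorphic $k$-form on the family $K_z\times R_z$ is a regular foliation with compact simply connected leaves $R_z$. Its leaf space is a smooth family with fibres $K_z$. The line $H^{k,0}(K_z)$ is constant, so the Kodaira-Spencer map of this family is zero by the local Torelli theorem. Since $H^0(T_{K_z})=0$, the family is locally trivial in a canonical way, hence compatibly with $\Gamma$. The quotients $K_z/\Gamma$ thus form a locally constant family over the simply connected variety $Z$, and we obtain a surjection $X\to K_z/\Gamma$.

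An element of $\Gamma$ fixing a point of $K_z$ would fix a point of $K_z\times R_z$, by the holomorphic Lefschetz formula on $R_z$. So $\Gamma$ acts freely on $K_z$. Then $K_z/\Gamma$ is smooth, rationally connected, and has torsion canonical class, so it is a point. Hence $F=R_z$.
\end{proof}

\begin{proof}(of Theorem \ref{t-touzet})
We may assume that $0<\rk\x{F}<\dim X$. By Proposition \ref{p-compact}, it is enough to find a compact leaf with finite holonomy. If $\x{F}$ has codimension one, we replace it by the foliation $\x{F}\times 0$ on $X\times\PP^1$, which has the same leaves and the same holonomy groups. So we may assume that $\x{F}$ has codimension two or rank one.

By Proposition \ref{p-nef}, $L$ is nef. Choose a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q0$ and apply \cite{oai26} with $M=L$. Numerical and linear equivalence agree on $X$, so $L$ is semi-ample. It has positive degree on a very free rational curve, because $N$ is a quotient of $T_X$. Finally $\chi(\x{O}_X)=1$. In codimension two we can therefore apply Theorem \ref{t-main}.

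Now let $\x{F}$ have rank one. If $K_{\x{F}}$ is negative on some curve, then the leaves through the general points of this curve are rational curves, by the theorem of Bogomolov and McQuillan \cite{kst07}. The closure of such a leaf is invariant, so it is a compact leaf isomorphic to $\PP^1$, and we are done.

Suppose instead that $K_{\x{F}}$ is nef, and let $g\colon X\to T$ be the contraction defined by $L=K_{\x{F}}-K_X$. The semi-ample divisor $-K_X$ is then numerically trivial on the fibres of $g$, so a multiple of it is a pullback from $T$. The same follows for $K_{\x{F}}$. Hence the obstruction in $H^1(X,\x{F}^*)$ to $K_{\x{F}}$ being basic comes from
$$
H^1(T,g_*\x{F}^*)=H^1(T,g_*\x{O}_X(K_X+L)).
$$
This group is zero by Koll\'ar's vanishing theorem \cite[10.19]{ko95}, as $L$ is the pullback of an ample $\Q$-divisor on $T$. So both $\x{F}$ and $N$ are basic. By Bott vanishing all Chern numbers of $X$ are zero, which contradicts $\chi(\x{O}_X)=1$.

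If $\dim X\le 4$, then every foliation of positive rank has rank one or codimension at most two. This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ao01} D. Abramovich, F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics.} Contemp. Math. 276 (2001), 89--100.

\bibitem{bo70} R. Bott, \emph{On a topological obstruction to integrability.} Proc. Sympos. Pure Math. 16 (1970), 127--131.

\bibitem{bdpp} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension.} J. Algebraic Geom. 22 (2013), 201--248.

\bibitem{br97} M. Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes.} Ann. Sci. \'Ec. Norm. Sup\'er. 30 (1997), 569--594.

\bibitem{cdp15} F. Campana, J.-P. Demailly, T. Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature.} London Math. Soc. Lecture Note Ser. 417 (2015), 71--91.

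\bibitem{cg71} J. Cheeger, D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature.} J. Differential Geom. 6 (1971), 119--128.

\bibitem{de71} P. Deligne, \emph{Th\'eorie de Hodge II.} Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{dr17} S. Druel, \emph{Regular foliations on weak Fano manifolds.} Ann. Fac. Sci. Toulouse Math. 26 (2017), 207--217.

\bibitem{dr21} S. Druel, \emph{Codimension one foliations with numerically trivial canonical class on singular spaces.} Duke Math. J. 170 (2021), 95--203; arXiv:1809.06905.

\bibitem{ev86} H. Esnault, E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems.} Invent. Math. 86 (1986), 161--194.

\bibitem{fi21} J. P. Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds.} arXiv:2110.09617.

\bibitem{kst07} S. Kebekus, L. Sol\'a Conde, M. Toma, \emph{Rationally connected foliations after Bogomolov and McQuillan.} J. Algebraic Geom. 16 (2007), 65--81.

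\bibitem{ko95} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms.} Princeton University Press, 1995.

\bibitem{ko96} J. Koll\'ar, \emph{Rational curves on algebraic varieties.} Springer, 1996.

\bibitem{km98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties.} Cambridge University Press, 1998.

\bibitem{mi87} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications.} Proc. Sympos. Pure Math. 46, Part 1 (1987), 245--268.

\bibitem{oai26} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors.} Preprint, 3 October 2026, github.com/openai/math.

\bibitem{ou23} W. Ou, \emph{On generic nefness of tangent sheaves.} Math. Z. 304 (2023), article 58.

\bibitem{ou25} W. Ou, \emph{Foliations whose first Chern class is nef.} J. Eur. Math. Soc. 27 (2025), 2953--2984.

\bibitem{pe01} J. V. Pereira, \emph{Global stability for holomorphic foliations on Kaehler manifolds.} Qual. Theory Dyn. Syst. 2 (2001), 381--384.

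\bibitem{sc88} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section.} Math. Z. 197 (1988), 177--199.

\bibitem{to08} F. Touzet, \emph{Feuilletages holomorphes de codimension un dont la classe canonique est triviale.} Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\end{thebibliography}

\end{document}
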